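\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Free-by-cyclic groups with the same $L^2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65; 20E05; 57Q10}
\keywords{Free-by-cyclic group, $L^2$-torsion, Fuglede--Kadison determinant, Fox calculus.}

\begin{abstract}
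The volume of its mapping torus determines a pseudo-Anosov map up to finitely many conjugacy classes. We show that the analogous statement for the $L^2$-torsion of free group automorphisms fails, even among hyperbolic free-by-cyclic groups without cyclic splittings. The examples come from an exact computation of $L^2$-Alexander torsions. They attain an upper bound for the $L^2$-torsion, which we prove in terms of Nielsen moves.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An automorphism $\varphi$ of a finitely generated free group $F$ defines a free-by-cyclic group $G_\varphi=F\rtimes_\varphi\Z$, whose $L^2$-torsion $\rho^{(2)}(G_\varphi)$ plays the role of a volume. Indeed, if $\varphi$ is induced by a pseudo-Anosov map, then $-6\pi\rho^{(2)}(G_\varphi)$ is the hyperbolic volume of the mapping torus, by L\"uck and Schick \cite{LS}. In that case the J{\o}rgensen--Thurston theorem implies that the $L^2$-torsion determines the mapping class up to finitely many conjugacy classes. L\"uck has asked how much of this picture survives for general automorphisms, and in particular whether there is still only a finite ambiguity; see the discussions of group automorphisms in \cite{Luc02,KKL}. Little is known. Clay \cite{Clay17} split the $L^2$-torsion along invariant free factors and bounded it in terms of stretch factors, and he later gave a conditional criterion for it to be non-zero \cite{Clay21}. Exact computations are rare \cite{HL}: to our knowledge, all the non-zero values found so far for free-by-cyclic groups reduce to hyperbolic volumes.

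Clay's splitting shows that one can add a generator $x$, with $x\mapsto xu$ for an arbitrary $u\in F$, without changing the $L^2$-torsion. The resulting groups split over $\Z$, so they are poor analogues of hyperbolic $3$-manifolds. We therefore consider the finite ambiguity question for hyperbolic groups that have no cyclic splitting, and we answer it in the negative. For each $r\geq5$, we construct infinitely many pairwise non-isomorphic such groups $F_r\rtimes\Z$ with the same $L^2$-torsion, and even the same $L^2$-Alexander torsion (Theorem \ref{thm:main}). The construction rests on a closed formula for the contribution of an exponentially growing stratum (Theorem \ref{thm:exact}). For instance, the automorphism
\[
a\mapsto a,\qquad b\mapsto ba,\qquad x\mapsto y,\qquad y\mapsto xb^2y
\]
has $L^2$-torsion $-\log(2/\sqrt3)$, and its whole $L^2$-Alexander torsion is explicit (Example \ref{ex:explicit}). The constant $\log(2/\sqrt3)$ turns out to be extremal: it is the most that a single Nielsen move can contribute, in any rank (Theorem \ref{thm:upper}). Our examples have an invariant free factor, so we do not settle the finite ambiguity question for fully irreducible automorphisms.

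The main tools are Fox calculus and the Green functions of trees. The value $2/\sqrt3$ is known as a Fuglede--Kadison determinant over a free group \cite{BA22}, and such determinants also occur as leading coefficients of $L^2$-Alexander torsions of $3$-manifolds \cite{Duan}.

\medbreak
Section \ref{sec:det} evaluates the determinants that we need. Section \ref{sec:fox} relates the $L^2$-torsion to Fox Jacobians and proves a comparison inequality for them. Section \ref{sec:results} contains the exact computation (Subsection \ref{sub:exact}), the hyperbolic examples (Subsection \ref{sub:hyp}) and the upper bound (Subsection \ref{sub:upper}).

\section{Fuglede--Kadison determinants of free matrices}
\label{sec:det}

After recalling the Fuglede--Kadison determinant (Subsection \ref{sub:FK}), we give a formula for matrices supported on a forest (Subsection \ref{sub:free}) and apply it to matrices with three terms in each row (Subsection \ref{sub:three}).

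\subsection{The determinant}
\label{sub:FK}

Let $G$ be a countable group. We regard matrices over $\C[G]$ as matrices over the von Neumann algebra $\NN(G)$, and we extend the trace $\tr$ of $\NN(G)$ by summing over the diagonal. If $M$ is square and $\mu$ is the spectral measure of $M^*M$ with respect to $\tr$, we set
\[
\det\nolimits_G(M)=\exp\Big(\frac12\int_{[0,\infty)}\log x\,d\mu(x)\Big)\in[0,\infty).
\]
This is the \emph{regular} Fuglede--Kadison determinant: it vanishes if $M$ is not injective. We use the following standard properties without further comment \cite[Section 3.2]{Luc02}, \cite{Brown}.

\begin{proposition}
The determinant has the following properties.
\begin{enumerate}
\item It is multiplicative and invariant under adjoints. It equals $1$ on permutation matrices and on the elements $\pm g$ with $g\in G$. The determinant of a block triangular matrix is the product of the determinants of its diagonal blocks.
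\item It does not change when $G$ is replaced by a larger group.
\item If $0\leq M\leq N$, then $\det_G(M)\leq\det_G(N)$ and $\det_G(M)=\lim_{\eta\to0}\det_G(\eta^2+M)$.
\item If $M$ has size $m\times n$ and $\eta>0$, then $\det_G(\eta^2+M^*M)=\eta^{2(n-m)}\det_G(\eta^2+MM^*)$.
\end{enumerate}
\end{proposition}

\subsection{Free matrices}
\label{sub:free}

A matrix $R$ over $\C[G]$ can be described by a finite bipartite graph, possibly with multiple edges, whose vertices are the rows and the columns of $R$. Each edge $e$ carries a weight $w_e\in\C\setminus\{0\}$ and a label $g_e\in G$, and $R_{ij}$ is the sum of $w_eg_e$ over the edges from row $i$ to column $j$. The \emph{holonomy} of a walk is the product of its labels, where $g_e$ is inverted if $e$ is crossed from a column to a row. A walk is \emph{reduced} if it never crosses an edge and then immediately crosses it back.

\begin{definition}
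The matrix $R$ is \emph{free} if it is described by such a graph in which every non-trivial reduced closed walk has non-trivial holonomy.
\end{definition}

Equivalently, the covering graph whose edges join $(g,i)$ to $(gg_e,j)$, for $g\in G$, is a forest.

The next proposition is a form of the Bethe formula. The equations for the Green functions go back to Aomoto \cite{Aomoto}, and the expression for the determinant is essentially that of \cite{BBGSS}; compare also \cite{Vontobel}. We include the short proof.

\begin{proposition}
\label{prop:bethe}
Let $R$ be a free $m\times n$ matrix, put $p_e=|w_e|^2$ and fix $\eta>0$. There are numbers $c_v>0$ and $\beta_e\in(0,1)$, indexed by the vertices and the edges, such that
\begin{equation}
\label{eq:local}
\eta c_v+\sum_{e\ni v}\beta_e=1\quad\text{for each vertex }v,\qquad
\beta_e(1-\beta_e)=p_ec_uc_v\quad\text{for each edge }e=uv,
\end{equation}
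and
\begin{equation}
\label{eq:bethe}
\log\det\nolimits_G(\eta^2+RR^*)+(n-m)\log\eta=-\sum_v\log c_v+\sum_e\log(1-\beta_e).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\mathcal A=\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$ is the weighted adjacency operator of the covering forest. Let $c_v$ be the diagonal entry of $(\eta+i\mathcal A)^{-1}$ at a lift of $v$. Since the forest is bipartite, $c_v$ is also the diagonal entry of $\eta(\eta^2+\mathcal A^2)^{-1}$, so $0<c_v\leq1/\eta$. For an edge $e$ at $v$, define $c_{v,e}$ in the same way after deleting the lift of $e$ at the chosen lift of $v$. By $G$-invariance, these numbers do not depend on the lifts. Taking Schur complements gives
\[
\frac1{c_v}=\eta+\sum_{e=uv}p_ec_{u,e},\qquad \frac1{c_v}=\frac1{c_{v,e}}+p_ec_{u,e}\quad(e=uv).
\]
Define $\beta_e$ by $1-\beta_e=(1+p_ec_{u,e}c_{v,e})^{-1}$. Then $c_v=(1-\beta_e)c_{v,e}$ and $\beta_e=p_ec_{u,e}c_v$, and \eqref{eq:local} follows.

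The right-hand side of \eqref{eq:bethe} equals
\[
\sum_v\log\Big(\eta+\sum_{e=uv}p_ec_{u,e}\Big)-\sum_{e=uv}\log(1+p_ec_{u,e}c_{v,e}).
\]
The partial derivative of this expression with respect to $c_{u,e}$ is $p_ec_v-p_e(1-\beta_e)c_{v,e}=0$. Hence its total derivative with respect to $\eta$ is $\sum_vc_v$. The left-hand side of \eqref{eq:bethe} equals $\frac12\tr\log(\eta^2+\mathcal A^2)$, which has the same derivative. Both sides are $(m+n)\log\eta+o(1)$ as $\eta\to\infty$, so they agree.
\end{proof}

\subsection{Rows with three terms}
\label{sub:three}

We need two consequences of Proposition \ref{prop:bethe}: an exact formula for one row, and an upper bound for any number of rows.

\begin{corollary}
\label{cor:triangle}
Suppose that $g,h\in G$ generate a free group of rank two. Let $w_1,w_2,w_3$ be non-zero complex numbers and put $p_j=|w_j|^2$. If each $p_j$ is smaller than the sum of the other two, then
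\[
\det\nolimits_G(w_1+w_2g+w_3h)=\frac{2|w_1w_2w_3|}{\sqrt{2(p_1p_2+p_2p_3+p_3p_1)-p_1^2-p_2^2-p_3^2}}.
\]
Otherwise this determinant equals $\max_j|w_j|$.
\end{corollary}

In the first case, the value is the diameter of the circle circumscribed about the triangle with sides $|w_j|$.

\begin{proof}
This $1\times1$ matrix is free, and its graph has two vertices and three edges. By \eqref{eq:local}, the two vertices have the same number $c$, and $c^2\leq1/(4p_1)$. In particular $\eta c\to0$ as $\eta\to0$. Let $\eta$ tend to $0$ along a sequence for which $c$ and the $\beta_j$ converge. The limits of the $\beta_j$ add up to $1$, and the square of the determinant is the limit of $c^{-2}\prod_j(1-\beta_j)$.

Suppose first that the limit of $c$ is positive, and use the same letters for the limits. For $\{j,k,l\}=\{1,2,3\}$ we have $\beta_j(\beta_k+\beta_l)=p_jc^2$, and so
\[
q_j:=\tfrac12(p_k+p_l-p_j)=\beta_k\beta_l/c^2>0 .
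\]
It follows that $q_1q_2+q_2q_3+q_3q_1=\beta_1\beta_2\beta_3/c^4$. Since $p_1p_2p_3=c^{-6}\prod_j\beta_j(1-\beta_j)$, we obtain
\[
c^{-2}\prod_j(1-\beta_j)=\frac{p_1p_2p_3}{q_1q_2+q_2q_3+q_3q_1},
\]
which is the square of the stated expression.

Suppose now that $c\to0$. Then one $\beta_j$ tends to $1$, say $\beta_1$, and the other two tend to $0$. Thus $(1-\beta_1)/c^2\to p_1$ and $\beta_j/c^2\to p_j$ for $j=2,3$. The square of the determinant is therefore $p_1$, and the inequality $1-\beta_1\geq\beta_2+\beta_3$ gives $p_1\geq p_2+p_3$. The two cases thus correspond to the two alternatives in the statement.
\end{proof}

\begin{corollary}
\label{cor:cubic}
Let $R$ be a free $m\times(m+k)$ matrix with $k\geq1$. If all weights are $\pm1$ and every row vertex has degree three, then
\[
\log\det\nolimits_G(RR^*)\leq m\log\frac43+k\log\frac{m+k}{k}.
\]
\end{corollary}

\begin{proof}
We may assume that $\det_G(RR^*)>0$. Put $\gamma_v=\eta c_v$, and let $\Gamma$ be the sum of the $\gamma_v$ over the rows. By \eqref{eq:local}, their sum over the columns is $\Gamma+k$. In \eqref{eq:bethe}, multiply each $\log c_v$ by $1=\gamma_v+\sum_{e\ni v}\beta_e$ and use $c_uc_v=\beta_e(1-\beta_e)$. This gives
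\[
\log\det\nolimits_G(\eta^2+RR^*)=2\Gamma\log\eta-\sum_v\gamma_v\log\gamma_v+\sum_eh(\beta_e),
\]
where $h(\beta)=-\beta\log\beta+(1-\beta)\log(1-\beta)$. As $\eta\to0$, the left-hand side and the last two sums stay bounded, so $\Gamma\to0$. Discard the term $2\Gamma\log\eta$, which is negative for $\eta<1$, and pass to a limit along a subsequence.

In the limit, the $\gamma_v$ vanish on the rows and add up to $k$ on the columns. By concavity, $-\sum_v\gamma_v\log\gamma_v\leq k\log\frac{m+k}k$. Moreover, the three numbers $\beta_e$ in each row add up to $1$. The function $h(\beta_1)+h(\beta_2)+h(\beta_3)$ vanishes on the boundary of this simplex. At an interior critical point the products $\beta_j(1-\beta_j)$ are equal, which forces $\beta_j=\frac13$. The maximum is therefore $3h(\frac13)=\log\frac43$.
\end{proof}

\section{$L^2$-torsion and Fox Jacobians}
\label{sec:fox}

We first recall how the $L^2$-torsion of a free-by-cyclic group is computed (Subsection \ref{sub:torsion}). We then show that inserting a new letter into a family of words can only increase the determinant attached to its Jacobian (Subsection \ref{sub:insert}).

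\subsection{Free-by-cyclic groups}
\label{sub:torsion}

Let $F$ be free with basis $y_1,\dots,y_r$ and let $\varphi\in\Aut(F)$. We write
\[
G_\varphi=\langle F,t\mid tgt^{-1}=\varphi(g)\text{ for }g\in F\rangle .
\]
The automorphism $\varphi$ is \emph{atoroidal} if no positive power of it fixes a non-trivial conjugacy class. It is \emph{fully irreducible} if no positive power preserves the conjugacy class of a proper non-trivial free factor. By Brinkmann's theorem \cite{Brinkmann}, $G_\varphi$ is hyperbolic if $\varphi$ is atoroidal.

The Fox derivatives are determined by $\partial y_i/\partial y_j=\delta_{ij}$ and $\partial(vw)=\partial v+v\,\partial w$. Let $J_\varphi=(\partial\varphi(y_i)/\partial y_j)$ be the Fox Jacobian, and for $s>0$ put
\[
\Delta_\varphi(s)=\det\nolimits_{G_\varphi}(s\,t\,I-J_\varphi).
\]
Consider the $L^2$-Alexander torsion of $G_\varphi$ with respect to the projection onto $\Z$. Up to the usual power of $s$, it equals $\Delta_\varphi(s)/\max(1,s)$; see \cite[Lemma 3.1]{DFL} and \cite[Section 3.3]{BC}. This function is positive \cite{Liu}. Its value at $s=1$ gives the $L^2$-torsion \cite[Theorem 7.29]{Luc02}, \cite{Clay17}:
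\[
\rho^{(2)}(G_\varphi)=-\log\Delta_\varphi(1).
\]
Since $L^2$-torsion is multiplicative in finite covers, $\rho^{(2)}(G_{\varphi^n})=n\rho^{(2)}(G_\varphi)$ for $n\geq1$.

Now suppose that $F=A*\langle x_1,\dots,x_k\rangle$ and $\varphi(A)=A$, where $A$ may be trivial. Put $\psi=\varphi|_A$, and complete $x_1,\dots,x_k$ by a basis of $A$. We denote by $J_N$ the $k\times k$ matrix $(\partial\varphi^N(x_i)/\partial x_j)$. The first part of the next lemma is Clay's splitting \cite{Clay17}.

\begin{lemma}
\label{lem:split}
We have $\Delta_\varphi(s)=\Delta_\psi(s)\det_{G_\varphi}(stI-J_1)$. Moreover, for every $N\geq1$,
\[
2N\big(\rho^{(2)}(G_\psi)-\rho^{(2)}(G_\varphi)\big)\leq k\log2+\log\det\nolimits_F(1+J_N^*J_N).
\]
\end{lemma}

\begin{proof}
The matrix $J_\varphi$ is block triangular with diagonal blocks $J_\psi$ and $J_1$, which proves the first claim. Put $T=t^{-1}J_1$, so that $\rho^{(2)}(G_\psi)-\rho^{(2)}(G_\varphi)=\log\det(1-T)$. The chain rule gives $T^N=t^{-N}J_N$. For $|\zeta|=1$, the substitution $t\mapsto\zeta t$ defines a trace-preserving automorphism of $\NN(G_\varphi)$, so $\det(1-\zeta T)=\det(1-T)$. Multiplying over the $N$-th roots of unity, we find $\det(1-T)^N=\det(1-T^N)$. It remains to note that $(1-T^N)^*(1-T^N)\leq2(1+J_N^*J_N)$.
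\end{proof}

\subsection{Inserting a letter}
\label{sub:insert}

The following comparison is used only for the upper bound of Subsection \ref{sub:upper}. Its local step is the diamagnetic inequality for determinants on a finite graph, as in \cite{BFS}.

\begin{proposition}
\label{prop:insert}
Let $X$ be a subset of a finite basis of a free group $F$, and let $\widehat F=F*\langle z\rangle$. Let $w_1,\dots,w_m\in\widehat F$, and let $\bar w_i\in F$ be the image of $w_i$ under $z\mapsto1$. Then the matrices $M=(\partial w_i/\partial x)$ and $\bar M=(\partial\bar w_i/\partial x)$, with columns indexed by $x\in X$, satisfy
\[
\det\nolimits_F(1+\bar M^*\bar M)\leq\det\nolimits_{\widehat F}(1+M^*M).
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be a finite right $\widehat F$-set, viewed as a Schreier graph. Then $M$ gives a complex matrix $M_\Omega$. Its row $(\omega,i)$ is the $1$-chain of the path that starts at $\omega$ and reads $w_i$, where the edges not labelled by $X$ are discarded. The norm of $M_\Omega$ is at most a constant $L$ that depends only on the words. We choose $L$ so that this remains true when the individual edge crossings are multiplied by complex numbers of modulus one. Put
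\[
f(\Omega)=|\Omega|^{-1}\log\det(1+M_\Omega^*M_\Omega).
\]
By a \emph{loop} we mean the $z$-edge at a fixed point of $z$. Let $\pi(\Omega)$ be the proportion of points fixed by $z$. Call $\Omega$ \emph{$q$-good} if, after deleting the loops, it has no cycle of length less than $q$.

The logarithm is a uniform limit of polynomials on $[1,1+L^2]$. Hence, for $q$-good sets $\Omega_q$ with $q\to\infty$, the number $f(\Omega_q)$ tends to $\log\det_F(1+\bar M^*\bar M)$ if $\pi(\Omega_q)=1$, and to $\log\det_{\widehat F}(1+M^*M)$ if $\pi(\Omega_q)\to0$. There are $q$-good sets with $\pi=1$, because $F$ is residually finite. It therefore suffices to find constants $\delta_q>0$ and $\varepsilon_q\to0$ such that every $q$-good $\Omega$ can be replaced by a $q$-good $\Omega'$ with
\begin{equation}
\label{eq:step}
\pi(\Omega')\leq(1-\delta_q)\pi(\Omega),\qquad f(\Omega')\geq f(\Omega)-\varepsilon_q\big(\pi(\Omega)-\pi(\Omega')\big).
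\end{equation}
Indeed, iterating this step makes $\pi$ arbitrarily small, with a total loss in $f$ of at most $\varepsilon_q$.

\smallskip\noindent\emph{Construction of $\Omega'$.}
Let $S$ be a maximal set of fixed points of $z$ at pairwise distances greater than $q$. Since the degrees are bounded, $S$ contains at least a fraction $\delta_q>0$ of the fixed points. Let $\Omega'=\Omega\times\Z/q$. The generators act on the first coordinate only, except that $(\omega,j)z=(\omega,j+1)$ for $\omega\in S$. Then $\pi(\Omega)-\pi(\Omega')=|S|/|\Omega|$.

Consider a cycle in $\Omega'$ that has length less than $q$ and avoids the loops of $\Omega'$. It projects to a cyclically reduced closed walk in a tree with at most one loop attached, at a point of $S$. This walk must go around the loop $j$ times with $0<|j|<q$, so it has no closed lift. This contradiction shows that $\Omega'$ is $q$-good.

By Fourier transform, $f(\Omega')$ is the average of numbers $f(\Omega,\zeta)$ over the $q$-th roots of unity $\zeta$. Here $f(\Omega,\zeta)$ is defined like $f(\Omega)$, except that crossing a loop at a point of $S$ multiplies the rest of the path by $\zeta^{\pm1}$. We switch on these phases one point of $S$ at a time. To prove \eqref{eq:step}, it is enough to show that each switch lowers $\log\det(1+M_\Omega^*M_\Omega)$ by at most $\varepsilon_q$.

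\smallskip\noindent\emph{Reduction to a tree.}
A switch at $v$ replaces $P=1+M_\Omega^*M_\Omega$ by $P+K$, where $K$ has bounded norm and is supported on a set $E$ of edges at bounded distance from $v$. The ratio of the two determinants is $\det(1+K\,(P^{-1})|_E)$, and it lies in a fixed compact subset of $(0,\infty)$. Let $B$ be the ball of radius $\lfloor q/3\rfloor$ about $v$. Keep only the edges in $B$ and the paths that stay in $B$. Approximating $1/x$ by polynomials on $[1,1+L^2]$ shows that this changes $(P^{-1})|_E$ by a quantity that tends to $0$ uniformly as $q\to\infty$. The same is then true of the logarithm of the ratio. The ball $B$ is a tree with loops attached, and it contains no other point of $S$. So it remains to show that the ratio is at least $1$ on $B$.

\smallskip\noindent\emph{The inequality on a tree.}
Contract the edges of $B$ that are not labelled by $X$. A closed walk in a tree defines the zero chain. Hence the row of a path from $p$ to $p'$ is $[p,v]+\xi[v,p']$, where $|\xi|=1$, and $\xi=1$ before the switch. Write the $1$-cochains of the tree as $dh$ with $h(v)=0$. This change of coordinates has determinant $\pm1$, and it turns $P$ into the Hermitian form
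\[
\sum_{\text{edges }ab}|h(a)-h(b)|^2+\sum_{\text{paths}}|h(p)-\xi h(p')|^2 .
\]
The matrix of this form is $D-N_\xi$, where $D$ is the diagonal matrix of degrees, which does not depend on the phases, and $|N_\xi|\leq N_1$ entrywise. As $D-N_1$ is positive definite and $N_1$ has non-negative entries, $D^{-1}N_1$ has spectral radius less than $1$. Therefore
\[
\log\det(D-N_\xi)=\log\det D-\sum_{j\geq1}\frac1j\tr\big((D^{-1}N_\xi)^j\big)\geq\log\det(D-N_1).\qedhere
\]
\end{proof}

\section{Exact values, finite ambiguity and an upper bound}
\label{sec:results}

We now introduce a family of automorphisms and compute their $L^2$-Alexander torsions (Subsection \ref{sub:exact}). We then extract the hyperbolic examples from this family (Subsection \ref{sub:hyp}) and show that it is extremal (Subsection \ref{sub:upper}).

\subsection{An exact computation}
\label{sub:exact}

Let $\psi$ be an automorphism of a finitely generated free group $A$, and let $u\in A$. Define an automorphism $\varphi_u$ of $F=A*\langle x,y\rangle$ by
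\[
\varphi_u|_A=\psi,\qquad\varphi_u(x)=y,\qquad\varphi_u(y)=xuy .
\]

\begin{definition}
The element $u$ is \emph{$\psi$-free} if $t$ and $u$ generate a free subgroup of rank two in $G_\psi$.
\end{definition}

\begin{lemma}
\label{lem:amalgam}
If $u$ is $\psi$-free, then $t$ and $x$ generate a free subgroup $P\leq G_{\varphi_u}$ of rank two, and $G_{\varphi_u}=G_\psi*_CP$ with $C=\langle t,u\rangle$. In $P$ we have $ut=x^{-1}t^2xt^{-1}x^{-1}$, and $C$ is malnormal in $P$.
\end{lemma}

\begin{proof}
Eliminating $y=txt^{-1}$ gives the presentation
\[
G_{\varphi_u}=\langle G_\psi,x\mid ut=x^{-1}t^2xt^{-1}x^{-1}\rangle .
\]
In the abstract free group on $t$ and $x$, the elements $t$ and $x^{-1}t^2xt^{-1}x^{-1}$ do not commute, so they generate a free subgroup of rank two. The presentation is therefore that of the stated amalgam.

The Stallings graph of $C$ in $P$ has vertices $0,\dots,5$ and edges
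\[
x\colon\ 1\to0,\ \ 3\to4,\ \ 0\to5;\qquad\qquad t\colon\ 0\to0,\ \ 1\to2,\ \ 2\to3,\ \ 5\to4 .
\]
A subgroup is malnormal if the off-diagonal part of the fibre product of its Stallings graph with itself is a forest \cite{KM}. This part is a double cover of a graph whose vertices are the unordered pairs of distinct vertices. The components of the latter graph that contain an edge are the four paths
\[
13-04-05-01-02-03-45,\qquad 12-23,\qquad 15-24,\qquad 25-34 .
\]
It is thus a forest, and so is its double cover.
\end{proof}

Let $\lambda=(1+\sqrt5)/2$, and define a function on $(0,\infty)$ by
\[
\Theta(s)=
\begin{cases}
1&\text{if }s\leq\lambda^{-1/2},\\[2pt]
\dfrac{2s^3}{\sqrt{-1+2s^2+s^4+2s^6-s^8}}&\text{if }\lambda^{-1/2}<s<\lambda^{1/2},\\[10pt]
s^2&\text{if }s\geq\lambda^{1/2}.
\end{cases}
\]

\begin{theorem}
\label{thm:exact}
If $u$ is $\psi$-free, then $\Delta_{\varphi_u}(s)=\Delta_\psi(s)\,\Theta(s)$ for all $s>0$. In particular,
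\[
\rho^{(2)}(G_{\varphi_u})=\rho^{(2)}(G_\psi)-\log\frac2{\sqrt3}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}, the quotient $\Delta_{\varphi_u}(s)/\Delta_\psi(s)$ is the determinant of
\[
\begin{pmatrix}st&-1\\-1&st-xu\end{pmatrix}.
\]
Adding $st-xu$ times the first row to the second shows that this is the determinant of
\[
s^2t^2-s\,xut-1 .
\]
By Lemma \ref{lem:amalgam}, the elements $t^2$ and $xut=t^2xt^{-1}x^{-1}$ lie in the free group $P$ and do not commute. They therefore generate a free group of rank two. We apply Corollary \ref{cor:triangle} with $(p_1,p_2,p_3)=(1,s^2,s^4)$. Each of these numbers is smaller than the sum of the other two exactly when $\lambda^{-1}<s^2<\lambda$, and the formula of the corollary gives $\Theta(s)$.
\end{proof}

\begin{example}
\label{ex:explicit}
Let $A=\langle a,b\rangle$, with $\psi(a)=a$ and $\psi(b)=ba$. The matrix $stI-J_\psi$ is triangular with diagonal entries $st-1$, so $\Delta_\psi(s)=\max(1,s)^2$.

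We claim that $b^2$ is $\psi$-free. The group $G_\psi$ is the HNN extension of $\langle a,t\rangle\cong\Z^2$ with the relation $b^{-1}tb=at$. Take a reduced word in $t$ and $b^2$ that involves $b^2$, and replace each subword $b^{-1}t^ib$ with $i\neq0$ by $(at)^i$. Each power of $b^2$ loses at most one letter. No further reduction is possible, because $\langle t\rangle\cap\langle at\rangle=1$. By Britton's lemma the word is non-trivial, which proves the claim.

Consequently, the automorphism displayed in the introduction has $L^2$-Alexander torsion $\max(1,s)\,\Theta(s)$ and $L^2$-torsion $-\log(2/\sqrt3)$.
\end{example}

\subsection{Hyperbolic groups with the same $L^2$-torsion}
\label{sub:hyp}

The formula of Theorem \ref{thm:exact} does not involve $u$. We now check that there are many choices for $u$ and that they give different groups.

\begin{lemma}
\label{lem:pingpong}
If $\psi$ is atoroidal and $g\in A$ is non-trivial, then $g^n$ is $\psi$-free for all large $n$.
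\end{lemma}

\begin{proof}
The group $G_\psi$ is torsion-free and hyperbolic. Let $g^\pm\in\partial G_\psi$ be the fixed points of $g$. Each of them has the same stabilizer as the pair $\{g^+,g^-\}$, namely the maximal cyclic subgroup containing $g$. This subgroup lies in $A$, since $G_\psi/A\cong\Z$. Hence $t^j\{g^+,g^-\}$ is disjoint from $\{g^+,g^-\}$ for all $j\neq0$.

The group $\langle t\rangle$ acts properly discontinuously on the complement of its two fixed points. So there is a neighbourhood $U$ of $\{g^+,g^-\}$ with $t^jU\cap U=\emptyset$ for all $j\neq0$. If $n$ is large, then $g^{nj}$ maps the complement of $U$ into $U$ for all $j\neq0$. The ping-pong lemma applies.
\end{proof}

\begin{proposition}
\label{prop:rigid}
Suppose that $\psi$ is atoroidal and fully irreducible and that $u$ is $\psi$-free. Then $G_{\varphi_u}$ is hyperbolic, and it does not split over a trivial or cyclic subgroup.
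\end{proposition}

\begin{proof}
Write $\varphi=\varphi_u$ and $G=G_\varphi$. Suppose that $G$ contains $\Z^2$, and let this subgroup act on the Bass--Serre tree of $G_\psi*_CP$. It fixes no vertex, because $G_\psi$ and $P$ are hyperbolic. So it preserves a line, and some non-trivial element fixes this line pointwise. The line passes through a vertex of type $P$, which contradicts the malnormality of $C$ in $P$. Thus $G$ contains no $\Z^2$. It follows that $\varphi$ is atoroidal and that $G$ is hyperbolic.

Now suppose that $G$ acts minimally and without inversions on a tree $\mathcal T$, with no global fixed point and with trivial or cyclic edge stabilizers. The subgroup $F$ is normal and not cyclic, so it has no fixed point and acts minimally. Since $F$ is finitely generated, $\mathcal T/F$ is a finite graph, on which $G/F\cong\Z$ acts. Every edge stabilizer therefore has non-trivial image in $G/F$. Being cyclic, it meets $F$ trivially. Hence $\mathcal T$ is a free splitting of $F$, and a power of $t$ acts trivially on $\mathcal T/F$.

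We claim that $A$ fixes a vertex. Otherwise its minimal subtree is a free splitting of $A$ that is invariant under $t$. The vertex groups of this splitting are proper free factors of $A$, and $\psi$ permutes their conjugacy classes, so they are trivial. Then $\psi$ is induced by an automorphism of a finite graph and has finite order in $\Out(A)$. This is impossible for an atoroidal automorphism.

The vertex fixed by $A$ is unique, so it is fixed by $t$. Its stabilizer $V$ in $F$ is then a $\varphi$-invariant proper free factor containing $A$. On $H_1(F)/H_1(A)\cong\Z^2$, the automorphism $\varphi$ has characteristic polynomial $T^2-T-1$. As this polynomial is irreducible, $V$ has the same rank as $A$, and so $V=A$.

The other vertex groups of $\mathcal T/F$ have rank at most two, and a power of $\varphi$ preserves their conjugacy classes. Every automorphism of a free group of rank one or two has a periodic non-trivial conjugacy class, given by a generator or by the commutator of a basis. Since $\varphi$ is atoroidal, these vertex groups are trivial. Therefore $H_1(\mathcal T/F)=H_1(F)/H_1(A)$, and a power of $\varphi$ acts trivially on this group. This contradicts the form of the characteristic polynomial.
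\end{proof}

\begin{theorem}
\label{thm:main}
For every $r\geq5$, there are infinitely many automorphisms $\varphi$ of the free group of rank $r$ with the following properties.
\begin{enumerate}
\item The groups $G_\varphi$ are hyperbolic and do not split over a trivial or cyclic subgroup.
\item The groups $G_\varphi$ are pairwise non-isomorphic. In particular, the automorphisms are pairwise non-conjugate in $\Out(F_r)$.
\item The groups $G_\varphi$ have the same $L^2$-Alexander torsion, and hence the same $L^2$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be free of rank $r-2\geq3$. Put $\Lambda=\Z[T^{\pm1}]$ and $f=T^2-T-1$. Clay and Pettet \cite{CP} proved that, in rank at least three, every invertible integer matrix is induced by an atoroidal fully irreducible automorphism. We can therefore choose such an automorphism $\psi$ of $A$ for which
\[
H_1(A)\cong\Lambda/(f)\oplus\big(\Lambda/(T+1)\big)^{r-4},
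\]
where $T$ acts by $\psi_*$. Choose $g\in A$ whose homology class is the generator $1$ of the first summand, and write $\varphi_n$ for $\varphi_u$ with $u=g^n$. For all large $n$, this element is $\psi$-free by Lemma \ref{lem:pingpong}. Property (1) then follows from Proposition \ref{prop:rigid}, and property (3) from Theorem \ref{thm:exact}.

To prove (2), let $M_n$ be $H_1(F)$ with $T$ acting by $(\varphi_n)_*$. This module is obtained from $H_1(A)\oplus\Lambda x$ by imposing the relation $fx=n[g]$. Since $f(-1)=1$, we get
\[
M_n/fM_n\cong\Lambda/(f,n)\oplus\Lambda/(f)\cong(\Z/n)^2\oplus\Z^2 .
\]
Thus the module $M_n$ determines $n$.

The characteristic polynomial of $T$ on $M_n$ is $f^2(T+1)^{r-4}$, which does not vanish at $1$. So $G_{\varphi_n}$ has first Betti number one, and $F$ is the kernel of its map onto its free abelianization. An isomorphism $G_{\varphi_n}\cong G_{\varphi_m}$ therefore conjugates $\varphi_n$ to $\varphi_m^{\pm1}$ in $\Out(F)$. The characteristic polynomial of $\varphi_m^{-1}$ is $(T^2+T-1)^2(T+1)^{r-4}$, which rules out the negative sign. Hence $M_n\cong M_m$ and $n=m$.
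\end{proof}

\subsection{A sharp upper bound}
\label{sub:upper}

Let $F=A*\langle x_1,\dots,x_k\rangle$, where $A$ may be trivial. A \emph{Nielsen move} is an automorphism that sends $x_i$ to $x_ix_j$ for one pair $i\neq j$, and fixes $A$ and the other generators. A \emph{relabelling} is an automorphism that preserves $A$ and sends each $x_i$ to $u_ix_{\sigma(i)}^{\pm1}v_i$, for a permutation $\sigma$ and elements $u_i,v_i\in A$.

\begin{theorem}
\label{thm:upper}
Let $\varphi$ be a product of $n$ Nielsen moves and any number of relabellings, and put $\psi=\varphi|_A$. Then
\[
\rho^{(2)}(G_\psi)-\rho^{(2)}(G_\varphi)\leq n\log\frac2{\sqrt3}.
\]
For every $n\geq1$, equality holds for the $n$-th power of each automorphism $\varphi_u$ of Theorem \ref{thm:exact}.
\end{theorem}

\begin{proof}
The automorphism $\varphi_u$ is the product of the relabelling $x\mapsto xu$, the Nielsen move $x\mapsto xy$, and the relabelling that exchanges $x$ and $y$ and acts by $\psi$ on $A$. The statement about equality thus follows from Theorem \ref{thm:exact}.

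For the inequality, fix $N\geq1$ and put $m=Nn$. The tuple $(\varphi^N(x_i))_i$ is obtained from $(x_i)_i$ by a sequence of steps of two kinds. A relabelling permutes the words, inverts some of them, and multiplies them on both sides by elements of $A$. A Nielsen move replaces a word $w$ by $ww'$, where $w'$ is another word of the tuple; there are $m$ such steps.

Take new letters $z_1,\dots,z_m$ and put $F_{(\nu)}=F*\langle z_1,\dots,z_\nu\rangle$. Perform the same steps, but let the $\nu$-th Nielsen move replace $w$ by $wz_\nu w'$. For a word $w$, write $\partial w=(\partial w/\partial x_1,\dots,\partial w/\partial x_k)$, and let $\widetilde J$ be the matrix whose rows are the $\partial w$ of the final words. Applying Proposition \ref{prop:insert} once for each new letter gives
\begin{equation}
\label{eq:compare}
\det\nolimits_F(1+J_N^*J_N)\leq\det\nolimits_{F_{(m)}}(1+\widetilde J^*\widetilde J).
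\end{equation}

Let $r_{1-k},\dots,r_0$ be the rows of the $k\times k$ identity matrix. For $1\leq\nu\leq m$, let $r_\nu=\partial(wz_\nu w')$ be the row of the word created by the $\nu$-th Nielsen move. A relabelling only permutes the rows and multiplies them on the left by signed group elements. So at each stage, the rows of the current words have the form $\pm g\,r_\mu$, with distinct indices $\mu$. This has two consequences.

First, if $W$ is the matrix with rows $r_1,\dots,r_m$, then $\widetilde J^*\widetilde J\leq1+W^*W$. Therefore
\begin{equation}
\label{eq:all}
\det(1+\widetilde J^*\widetilde J)\leq2^k\det(1+W^*W)=2^k\det(1+WW^*).
\end{equation}

Second, the identity $\partial(wz_\nu w')=\partial w+wz_\nu\,\partial w'$ gives relations
\[
r_\nu\pm g_\nu r_{\mu(\nu)}\pm g'_\nu r_{\mu'(\nu)}=0\qquad(1\leq\nu\leq m),
\]
where $\mu(\nu)$ and $\mu'(\nu)$ are distinct indices less than $\nu$, and
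\[
g_\nu\in F_{(\nu-1)},\qquad g_\nu'\in F_{(\nu-1)}\,z_\nu\,F_{(\nu-1)} .
\]
Let $R$ be the $m\times(m+k)$ matrix of these relations. Its last $m$ columns form a triangular matrix $R_1$ with ones on the diagonal, and $R=R_1\,(-W\mid I)$. Hence $\det(RR^*)=\det(1+WW^*)$.

We claim that $R$ is free. We argue by induction on $\nu$, using the subgraph spanned by the rows and columns of index at most $\nu$. The step from $\nu-1$ to $\nu$ adds an arc from column $\mu(\nu)$ to column $\mu'(\nu)$ through row $\nu$, together with a pendant edge. The holonomy of this arc lies in $F_{(\nu-1)}z_\nu F_{(\nu-1)}$. Consider a cyclically reduced closed walk that uses the arc. Between two consecutive crossings in opposite directions, it follows a non-trivial reduced closed walk in the previous subgraph, and the holonomy of that walk is non-trivial. So no letter $z_\nu^{\pm1}$ cancels in the free product $F_{(\nu-1)}*\langle z_\nu\rangle$, and the total holonomy is non-trivial. This proves the claim.

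Combining Lemma \ref{lem:split}, the inequalities \eqref{eq:compare} and \eqref{eq:all}, and Corollary \ref{cor:cubic}, we obtain
\[
2N\big(\rho^{(2)}(G_\psi)-\rho^{(2)}(G_\varphi)\big)\leq 2k\log2+Nn\log\frac43+k\log\frac{Nn+k}{k}.
\]
Divide by $2N$ and let $N\to\infty$.
\end{proof}

\begin{remark}
If $A$ is trivial, then $\rho^{(2)}(G_\psi)=0$, and every automorphism of $F$ is a product of Nielsen moves and relabellings. Theorem \ref{thm:upper} then gives $-\rho^{(2)}(G_\varphi)\leq n\log(2/\sqrt3)$ for every automorphism, including the fully irreducible ones, with a constant that does not depend on the rank. Our examples of equality all have $A\neq1$, and we do not know whether the constant is optimal when $A$ is trivial.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aomoto}
K. Aomoto, \emph{Algebraic equations for Green kernel on a tree}, Proc. Japan Acad. Ser. A \textbf{64} (1988).

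\bibitem{BBGSS}
J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig and B. Simon, \emph{A useful formula for periodic Jacobi matrices on trees}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024).

\bibitem{BA22}
F. Ben Aribi, \emph{Fuglede--Kadison determinants over free groups and Lehmer's constants}, arXiv:2202.03877.

\bibitem{BC}
F. Ben Aribi and A. Conway, \emph{$L^2$-Burau maps and $L^2$-Alexander torsions}, Osaka J. Math. \textbf{55} (2018).

\bibitem{Brinkmann}
P. Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{Brown}
L. G. Brown, \emph{Lidskii's theorem in the type II case}, in Geometric methods in operator algebras (Kyoto, 1983), Longman, 1986.

\bibitem{BFS}
D. Brydges, J. Fr\"ohlich and E. Seiler, \emph{On the construction of quantized gauge fields. I}, Ann. Physics \textbf{121} (1979).

\bibitem{Clay17}
M. Clay, \emph{$\ell^2$-torsion of free-by-cyclic groups}, Q. J. Math. \textbf{68} (2017).

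\bibitem{Clay21}
M. Clay, \emph{Chain flaring and $L^2$-torsion of free-by-cyclic groups}, arXiv:2107.09775.

\bibitem{CP}
M. Clay and A. Pettet, \emph{Current twisting and nonsingular matrices}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem{Duan}
J. Duan, \emph{Guts determine the leading coefficients of $L^2$-Alexander torsions}, arXiv:2311.04115.

\bibitem{DFL}
J. Dubois, S. Friedl and W. L\"uck, \emph{The $L^2$-Alexander torsion of $3$-manifolds}, J. Topol. \textbf{9} (2016).

\bibitem{HL}
S. Hughes and W. L\"uck, \emph{$L^2$-torsion of automorphisms}, arXiv:2510.20959.

\bibitem{KM}
I. Kapovich and A. Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra \textbf{248} (2002).

\bibitem{KKL}
D. Kirstein, C. Kremer and W. L\"uck, \emph{Some problems and conjectures about $L^2$-invariants}, arXiv:2311.17830.

\bibitem{Liu}
Y. Liu, \emph{Degree of $L^2$-Alexander torsion for $3$-manifolds}, Invent. Math. \textbf{207} (2017).

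\bibitem{Luc02}
W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{LS}
W. L\"uck and T. Schick, \emph{$L^2$-torsion of hyperbolic manifolds of finite volume}, Geom. Funct. Anal. \textbf{9} (1999).

\bibitem{Vontobel}
P. O. Vontobel, \emph{The Bethe permanent of a nonnegative matrix}, IEEE Trans. Inform. Theory \textbf{59} (2013).

\end{thebibliography}

\end{document}
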